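# Closed-form bounds on the scattering length of composite bosons for a Feshbach resonance of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering length $a_B$ of two dimers of equal-mass fermions in three dimensions, starting from the full zero-range four-body problem. For a broad resonance we derive analytically the bound $a_B<0.61\,a_F$, where $a_F$ is the fermion scattering length. It lies within 2% of the best numerical value and excludes $a_B=(2/3)a_F$. For a resonance with width parameter $R^*>0$ we enclose $a_B$ between two explicit positive functions. They differ by 7% at $R^*=2a_F$ and by less than 1% at $R^*=20a_F$, and they merge in the narrow-resonance limit.

## I. Introduction

On the BEC side of the BCS-BEC crossover, the leading interaction term in the equation of state is fixed by the dimer-dimer scattering length $a_B$. For a broad resonance one writes $a_B=2a_F/(1+\alpha)$, with $\alpha=0$ in mean-field theory. Salasnich and Bighin [1] obtained $\alpha=2$ analytically, from a low-momentum expansion of the Gaussian fluctuations and a cutoff prescription.

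Other approximations give $a_B/a_F\simeq0.75$ (ladder diagrams [2]), $0.72$ (one hyperspherical basis function [3]), $0.656$ (expansion around four dimensions [4]), $0.64$ (coboson theory [5]) and $0.55$–$0.57$ (full Gaussian theory [6]). Petrov, Salomon and Shlyapnikov [7] solved the four-body problem numerically and found $0.6$. The most accurate numerical value is Deltuva's $0.5986(5)$ [8].

For a resonance of finite width, with effective range $-2R^*$, Levinsen and Petrov [9] computed $a_B$ numerically and expanded it for $R^*\gg a_F$. On the rigorous side, Moser and Seiringer [10] proved stability of the four-fermion system, and Goto [11] recently showed that the dimers do not bind to each other. Both of these results concern $R^*=0$, and neither estimates $a_B$.

In this paper we bound the exact $a_B$ for all $a_F>0$ and $R^*\ge0$. Define $R\ge0$ and $\alpha$ by

$$\frac{R^*}{a_F}=R(1+R),\qquad a_B=\frac{1+R}{(1+2R)^2}\,\frac{2a_F}{1+\alpha}.\tag{1}$$

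Our result is

$$\boxed{\;\frac{2.28+10R+4.05R^2}{1+8.1R+20.9R^2+18.8R^3}\;\le\;\alpha\;\le\;\frac{0.233}{R}+\frac{0.36}{R(R+0.87)}\;}\tag{2}$$

The coefficients come from analytic expressions, rounded in the safe direction. No diagrams are dropped and no integral equation is solved numerically. At $R^*=0$, Eq. (2) gives $a_B<0.61\,a_F$, which reduces the 11% deviation of Ref. [1] from Ref. [8] to less than 2%. We know of no published two-sided bounds at finite width.

## II. The model

We use the two-channel Hamiltonian [9] with $\hbar=m=1$:

$$\hat H=\sum_s\int_{\bf k}\frac{k^2}{2}a^\dagger_{{\bf k}s}a_{{\bf k}s}+\int_{\bf P}\Big(\frac{P^2}{4}+\nu\Big)b^\dagger_{\bf P}b_{\bf P}+g\int_{{\bf k},{\bf k}'}\big(b^\dagger_{{\bf k}+{\bf k}'}a_{{\bf k}'\downarrow}a_{{\bf k}\uparrow}+{\rm h.c.}\big).$$

Here $\int_{\bf k}=\int d^3k/(2\pi)^3$ and $R^*=4\pi/g^2$. The dimer energy $-\kappa^2$ obeys $1/a_F=\kappa+R^*\kappa^2$, so that $R=\kappa R^*$. The single-channel model is the limit $R=0$.

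We measure lengths in units of $1/\kappa=(1+R)a_F$. The atomic part of the dimer is then $\phi(q)=1/(1+q^2)$, and $\nu+1=g^2\Lambda$ with the cutoff-dependent constant $\Lambda=\int_{\bf q}\phi$.

A four-body state at rest consists of a four-atom part and of

$$\frac1g\int_{{\bf k},{\bf k}'}f({\bf k},{\bf k}')\,b^\dagger_{-{\bf k}-{\bf k}'}a^\dagger_{{\bf k}\uparrow}a^\dagger_{{\bf k}'\downarrow}|0\rangle-\frac1{2g^2}\int_{\bf P}\psi(P)\,b^\dagger_{\bf P}b^\dagger_{-\bf P}|0\rangle .$$

For s-wave scattering, $f$ is real, symmetric, and invariant under rotations and inversion. We set

$${\bf k}={\bf p}+{\bf q},\quad{\bf k}'={\bf p}-{\bf q},\quad{\bf P}=2{\bf p},\quad\lambda=\sqrt{1+p^2},\quad S=\lambda^2+q^2,$$

and write $\langle f,h\rangle=\int_{{\bf P},{\bf q}}fh$.

We minimize the expectation of $\hat H+2$ per unit volume over the four-atom part. The result is $F[f]+K[f,\psi]$, where

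$$F[f]=\Lambda\langle f,f\rangle-\frac14\int G\,(f_{24}-f_{14}-f_{23}+f_{13})^2,\tag{3}$$

$$K[f,\psi]=\frac R{4\pi}\int_{{\bf P},{\bf q}}\big[(1+q^2)(f-\psi\phi)^2+2p^2f^2\big]+\frac{R^2}{16\pi^2}\int_{\bf P}p^2\psi^2 .\tag{4}$$

In Eq. (3), $f_{ij}=f({\bf k}_i,{\bf k}_j)$ and $G^{-1}=2+\sum_jk_j^2/2$. The integral runs over four momenta with the factor $(2\pi)^3\delta(\sum_j{\bf k}_j)$.

Expanding the square gives the cutoff-free form $F=F_0+W$:

$$F_0[f]=\frac12\int_{{\bf P},{\bf q},{\bf q}'}\Big[f^2\phi'+f'^2\phi-\frac{(f+f')^2}{S+S'}\Big],\qquad W[f]=2\int G\,f_{24}f_{14}.\tag{5}$$

In $F_0$ a prime means ${\bf q}\to{\bf q}'$ at fixed ${\bf p}$. The form $F_0+K$ describes two independent pairs, and $W$ describes the exchange of atoms between them.

We call $(f,\psi)$ *admissible* if $F_0+K$ is finite. As in Ref. [10], the inequality $(f+f')^2/(S+S')\le f^2/S'+f'^2/S$ shows that the integrand of $F_0$ is nonnegative and that

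$$F_0[f]\ge\frac1{4\pi}\langle f,(\lambda-1)f\rangle .\tag{6}$$

The exchange integral then converges absolutely. To see this, put $2{\bf p}={\bf k}_2+{\bf k}_4$ and $2{\bf p}'={\bf k}_1+{\bf k}_4$, so that $2G\le(1+p^2+p'^2)^{-1}$. Using $2|f_{24}f_{14}|\le(p/p')^2f_{24}^2+(p'/p)^2f_{14}^2$ at fixed ${\bf k}_4$, we get $W[|f|]\le C\langle f,p^2\lambda^{-1}f\rangle$. This is finite by Eq. (6).

## III. Mean field and scattered wave

Two independent dimers at rest have

$$f_0=(2\pi)^3\delta({\bf P})\phi(q),\qquad\psi_0=(2\pi)^3\delta({\bf P}).$$

This is a zero mode of $F_0+K$. The exchange operator maps it to

$$v({\bf k},{\bf k}')=\frac{\phi(k)+\phi(k')}{2+k^2+k'^2}=\phi(k)\phi(k'),\qquad b\equiv\langle v,f_0\rangle=\int_{\bf q}\phi^3=\frac1{32\pi}.\tag{7}$$

The factorization of $v$ is used in both bounds.

As usual [7], $a_B$ is defined by the zero-energy solution $(f_0+\eta_*,\psi_0+\chi_*)$. Its scattered part is admissible and behaves as

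$$(\eta_*,\chi_*)\simeq-\frac{4\pi a_B}{P^2}\,(\phi,1)\qquad(P\to0).$$

The Schrödinger equation for the scattered part is the stationarity condition of

$$E[\eta,\chi]=b+2\langle v,\eta\rangle+F[\eta]+K[\eta,\chi].\tag{8}$$

We project this equation on $(\phi,1)$ and let $P\to0$. By Eqs. (4) and (5), the value of $F_0+K$ on $(\phi,1)$ at small fixed $P$ is $(1+4R+4R^2)P^2/(256\pi^2)$. The source contributes $b$, and the exchange term contributes $\langle v,\eta_*\rangle$. Hence

$$\frac{(1+2R)^2}{64\pi}\,a_B=b+\langle v,\eta_*\rangle=E[\eta_*,\chi_*].$$

In Sec. IV we prove $F\ge0$. Since also $K\ge0$, the stationary point is a minimum. In the notation of Eq. (1),

$$\frac b{1+\alpha}=\min_{\eta,\chi}E[\eta,\chi].\tag{9}$$

This is a minimum principle of the Spruch–Rosenberg type [12]. The choice $\eta=\chi=0$ gives the mean-field value $\alpha=0$.

## IV. Quantum fluctuations to all orders

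The exchange form $W$ has no definite sign. We nevertheless show that every admissible $\eta$ satisfies

$$F[\eta]\ge\frac{\langle v,\eta\rangle^2}{b}.\tag{10}$$

The method is Lieb's spin-reflection positivity [13]. Goto [11] combined it with a product of dimer wave functions as comparison operator, and his theorem corresponds here to $F\ge0$. We keep the remainder in that comparison, which produces the right side of Eq. (10).

**Regularization.** For $0<\epsilon\le1$, give every atomic momentum integral in Eq. (3) the weight $e^{-\epsilon k^2}$, and denote the weighted integral by $\int^\epsilon$. Let $\mathfrak h$ be the corresponding one-particle $L^2$ space, and set $\Lambda=\int_{\bf q}e^{-2\epsilon q^2}\phi$. Then $F$ becomes the form $F_\epsilon$ of the operator $\Lambda(1-\mathcal T)$ on $\mathfrak h\otimes\mathfrak h$, where

$$\Lambda(\mathcal Tf)_{24}=\int^\epsilon_{{\bf k}_1,{\bf k}_3}(2\pi)^3\delta\Big(\sum_j{\bf k}_j\Big)\,G\,(f_{24}-f_{14}-f_{23}+f_{13}).$$

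The operator $\mathcal T$ is bounded and self-adjoint. It is nonnegative because its form is the square in Eq. (3).

**Positivity.** Associate with $f$ the operator $\hat f$ on $\mathfrak h$ with kernel $f({\bf k},-{\bf k}')$. With $e({\bf k})=e^{-tk^2/2+i{\bf k}\cdot{\bf x}}$ we have

$$(2\pi)^3\delta\Big(\sum_j{\bf k}_j\Big)G=\int_0^\infty dt\,e^{-2t}\int d^3x\prod_je({\bf k}_j).$$

Define $(A_{t,\bf x}u)({\bf k})=e({\bf k})\int^\epsilon_{\bf l}e({\bf l})[u({\bf k})-u({\bf l})]$. The two spin species have equal masses and $e(-{\bf k})=\overline{e({\bf k})}$, so

$$\Lambda\,\mathcal T\hat f=\int_0^\infty dt\,e^{-2t}\int d^3x\;A_{t,\bf x}\,\hat f\,A_{t,\bf x}^\dagger .\tag{11}$$

By Plancherel's theorem the integral converges weakly for every bounded $\hat f$. Thus $\mathcal T$ maps positive operators to positive operators.

**Comparison with two free dimers.** The operator $\hat f_0$ is multiplication by $w(k)=e^{-\epsilon k^2}\phi(k)>0$. At ${\bf P}=0$ one has $G(\phi+\phi')=\phi\phi'$, so the terms $f_{24}+f_{13}$ reproduce $\Lambda f_0$. The other two terms are evaluated as in Eq. (7). Therefore

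$$\mathcal T\hat f_0=\hat f_0-\Lambda^{-1}\hat v_\epsilon,\qquad\hat v_\epsilon=|w\rangle\langle w|.$$

Iterating and using Eq. (11), we obtain the operator inequalities

$$0\le\mathcal T^n\hat f_0\le\hat f_0,\qquad\sum_{j<n}\mathcal T^j\hat v_\epsilon\le\Lambda\hat f_0.\tag{12}$$

Let $u$ be bounded with compact support, so that $|u\rangle\langle u|\le C\hat f_0$. The first relation in Eq. (12) bounds $\langle u|\mathcal T^n(|u\rangle\langle u|)|u\rangle$ uniformly in $n$. These numbers are the moments of the spectral measure of $\mathcal T$ in the vector $|u\rangle\langle u|$. That measure is therefore supported in $[0,1]$. Such vectors span a dense subspace, so $\mathcal T\le1$.

The expectation in $w$ of the second relation gives

$$\Lambda^{-1}\sum_{j\ge0}\langle v_\epsilon,\mathcal T^jv_\epsilon\rangle_\epsilon\le\int_{\bf k}e^{-4\epsilon k^2}\phi^3\le b .$$

The left side is the expectation of $[\Lambda(1-\mathcal T)]^{-1}$ in $v_\epsilon$. The Cauchy–Schwarz inequality then yields $\langle v_\epsilon,\eta\rangle_\epsilon^2\le b\,F_\epsilon[\eta]$.

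**Removal of the cutoff.** Suppose first that $\eta$ vanishes for $p<\delta$. It is then square integrable by Eq. (6). The form $F_\epsilon$ equals $F_0+W$ with the factor $e^{-\epsilon\sum_jk_j^2}$ inserted, plus

$$\Lambda\int_{{\bf P},{\bf q}}(1-e^{-2\epsilon p^2})\,e^{-2\epsilon(p^2+q^2)}\,\eta^2 .$$

Since $\Lambda\le C\epsilon^{-1/2}$, the factor multiplying $\eta^2$ tends to zero and is bounded by $C\min(p,p^2)$. Equation (6) and dominated convergence give $F_\epsilon[\eta]\to F[\eta]$.

Finally we let $\delta\to0$. Dominated convergence applies again, because $\langle v,(\lambda-1)^{-1}v\rangle<\infty$. This proves Eq. (10).

## V. Scattering length of composite bosons

### A. Upper bound

We take $(\eta,\chi)=-x_1(h_1,\chi_1)-x_2(h_2,0)$, with

$$\chi_1=\frac{\pi^2}{4p^2\lambda^2},\qquad h_1=\frac{\chi_1}S,\qquad h_2=\frac{\pi^2}{S^3}.\tag{13}$$

The first function carries the long-range scattered wave and saturates Eq. (6). The second describes the deformation of the dimers when they overlap. Then

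$$64\pi E=2-2V\cdot x+x\cdot Mx,\qquad V_1=3\pi-8,\quad V_2=\frac{20}3-2\pi .$$

Each $M_{ij}$ is the sum of one row of the following table. The entries and $V$ are derived in the Appendix.

| $ij$ | $64\pi F_0$ | $64\pi W$ | $64\pi K$ |
|---|---|---|---|
| 11 | $\frac{4\pi}3-\frac{3\pi^2}8$ | $<1.0883$ | $\big(\frac{3\pi^2}4-\frac{5\pi}3\big)R+\frac{\pi^2}4R^2$ |
| 12 | $\frac{3\pi^2}{64}-\frac{2\pi}{15}$ | $\pi\big(\sqrt2\,\pi-\frac{3\pi}4-2\big)$ | $\frac{\pi}{30}R$ |
| 22 | $\frac{5\pi^2}{256}-\frac{\pi}{30}$ | $\frac{\pi^2}4\big(1-\frac{11\sqrt2}{16}\big)$ | $\frac{13\pi}{120}R$ |

Raising $M_{11}$ preserves the upper bound, so we replace its constant term by $1.576$:

$$\begin{aligned}M_{11}&=1.576+2.1662155R+2.4674011R^2,\\M_{12}&=0.3160985+0.1047198R,\\M_{22}&=0.1564625+0.3403392R.\end{aligned}$$

Minimizing over $x$ gives $2/(1+\alpha)\le2-N/D$, where $D=\det M$ and $N=V_1^2M_{22}-2V_1V_2M_{12}+V_2^2M_{11}$. To six decimals in each coefficient,

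$$\alpha\ge\frac N{2D-N}=\frac{0.203964+0.895012R+0.362851R^2}{0.089369+0.723193R+1.861824R^2+1.679507R^3}.\tag{14}$$

We divide numerator and denominator by $0.0894$, then round the numerator down and the denominator up. This gives the left inequality in Eq. (2). In particular,

$$a_B\le\frac{2}{3.28}\,a_F<0.61\,a_F\qquad(R^*=0).\tag{15}$$

### B. Lower bound

Let $R>0$ and $n=\sqrt{1+2p^2}$. Writing $\eta=\chi/(q^2+n^2)+\tilde\eta$ diagonalizes $K$:

$$K=\frac R{4\pi}\int_{\bf P}\Big[\int_{\bf q}(q^2+n^2)\tilde\eta^2+\frac{n-1+Rp^2}{4\pi}\chi^2\Big].$$

Put $X=\langle v,\eta\rangle$ and $J(p)=\int_{\bf q}v/(q^2+n^2)$. The Cauchy–Schwarz inequality gives $X^2\le b\,\alpha_+K$, where

$$\alpha_+=\frac{\alpha_\infty}R+\frac{2048\pi}R\int_0^\infty\frac{J^2\,dp}{R+2/(1+n)},\qquad\alpha_\infty=128\pi^2\int_{{\bf P},{\bf q}}\frac{v^2}{q^2+n^2}.\tag{16}$$

Combining this with Eq. (10), we find

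$$E\ge b+2X+\Big(1+\frac1{\alpha_+}\Big)\frac{X^2}b\ge\frac b{1+\alpha_+}.$$

Hence $\alpha\le\alpha_+$. The Appendix shows that the second term of $\alpha_+$ is at most $0.36/[R(R+0.87)]$, and that

$$\alpha_\infty=14-\frac{45\arcsin(1/\sqrt3)+11\sqrt2}{\pi}=0.23216\ldots\tag{17}$$

This gives the right inequality in Eq. (2). Some values of the resulting enclosure, rounded outward, are:

| $R^*/a_F$ | $R$ | lower bound on $a_B/a_F$ | upper bound on $a_B/a_F$ |
|---|---|---|---|
| 0 | 0 | 0 | 0.6098 |
| 3/4 | 1/2 | 0.3765 | 0.4527 |
| 2 | 1 | 0.3117 | 0.3331 |
| 6 | 2 | 0.2035 | 0.2082 |
| 20 | 4 | 0.1146 | 0.1156 |

### C. Narrow-resonance limit

The constant $\alpha_\infty$ is optimal. The trial function $\eta=-4\pi v/[R(q^2+n^2)]$ with $\chi=0$ gives $E=b(1-\alpha_\infty/R)+O(R^{-2})$. Together with Eq. (16), this shows $\alpha=\alpha_\infty/R+O(R^{-2})$, so

$$\frac{a_B}{a_F}=\frac12\sqrt{\frac{a_F}{R^*}}+\Big(\frac14-\frac{\alpha_\infty}2\Big)\frac{a_F}{R^*}+O\Big[\Big(\frac{a_F}{R^*}\Big)^{3/2}\Big].\tag{18}$$

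The second coefficient is $0.1339\ldots$. An expansion of this form was obtained diagrammatically in Ref. [9]. Here it follows with a controlled remainder.

## VI. Conclusions

We have obtained explicit bounds on the exact scattering length of composite bosons for every resonance width. They imply that the dimers repel for every $R^*>0$, and they fix $a_B$ to a few percent once $R^*$ is several times $a_F$. For a broad resonance, two rational trial functions suffice to show $a_B<0.61\,a_F$. This excludes the estimates of Refs. [1–5] as exact values.

At $R^*=0$ our lower bound reduces to $a_B\ge0$, and the numerical value of Ref. [8] remains the more precise determination. The positivity argument also requires equal masses.

## Appendix: Evaluation of the integrals

We use

$$\int_{\bf q}\frac1{(q^2+\mu_1^2)[({\bf q}+{\bf p})^2+\mu_2^2]}=\frac1{4\pi p}\arctan\frac p{\mu_1+\mu_2}.\tag{A1}$$

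We also use $\int_{\bf q}S^{-j}=d_j\lambda^{3-2j}/(8\pi)$, with $d_2,\dots,d_6=1,\frac14,\frac18,\frac5{64},\frac7{128}$.

For integrals over $p$ we set $p=\tan\theta$, $c=\cos\theta=1/\lambda$ and $\sigma=\sin^2\theta$. On $[0,\pi/2]$ one has $\int d\theta/(1+c)=1$ and $\int d\theta/(1+c)^2=2/3$.

### 1. Source and direct terms

Since $v=[\phi(k)+\phi(k')]/(2S)$, differentiating Eq. (A1) gives $\int_{\bf q}v/S=1/[16\pi\lambda^2(1+\lambda)]$. For $V_2$ we integrate first over ${\bf k}'$. Then $V_i=64\pi\langle v,h_i\rangle$ is given by

$$V_1=4\int\frac{c^3d\theta}{1+c}=3\pi-8,\qquad V_2=8\int_0^\infty\frac{k^2dk}{(1+k^2)(2+k^2)^{5/2}}=\frac{20}3-2\pi .$$

The operator of the form $F_0$ is $T_0h=\int_{{\bf q}'}[h\phi'-(h+h')/(S+S')]$. It satisfies $4\pi T_0S^{-1}=(\lambda-1)/S$. With $\mu^2=q^2+2\lambda^2$, it also satisfies

$$4\pi T_0S^{-3}=\frac{\mu-1}{S^3}-\frac{\mu+3\lambda}{8\lambda^3(\mu+\lambda)^3}=\frac{\lambda-1}{S^3}+\frac1{2\lambda S^2}-\frac1{8\lambda^3S}.$$

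After the ${\bf q}$ integration, the entries of $64\pi(F_0+K)$ are

$$\begin{aligned}11:&\quad\frac\pi2\int_0^\infty\frac{1+R(3\lambda+1)}{\lambda^5(1+\lambda)}\,dp+\pi R^2\int_0^\infty\frac{dp}{\lambda^4},\\12:&\quad\frac\pi4\int_0^\infty\frac{\lambda-1+Rp^2}{\lambda^7}\,dp,\\22:&\quad\frac\pi{16}\int_0^\infty p^2\,\frac{10\lambda-7+R(10\lambda^2+7p^2)}{\lambda^9}\,dp .\end{aligned}$$

These elementary integrals give the $F_0$ and $K$ columns of the table.

### 2. Exchange terms

Let $2{\bf p}={\bf k}_2+{\bf k}_4$, $2{\bf p}'={\bf k}_1+{\bf k}_4$, $2{\bf r}={\bf k}_3+{\bf k}_4$ and $Z=1+p^2+p'^2+r^2$. Primes now refer to the pair $14$. Then $G=1/(2Z)$, $S=Z+2{\bf p}'\cdot{\bf r}$ and $S'=Z+2{\bf p}\cdot{\bf r}$, and

$$w_{ij}\equiv64\pi W(h_i,h_j)=\frac8{\pi^8}\int d^3p\,d^3p'\,d^3r\;\frac{h_ih_j'}Z .$$

For $h=1-x$ and $s=\sqrt{h/(2x)}$ we need

$$\int_0^h\frac{z^j\,dz}{(1-x^2-z^2)^{3/2}}=\begin{cases}s/(1-x^2),&j=0,\\ s-\arctan s,&j=2,\\(1+3x)s-2\sqrt{1-x^2},&j=3.\end{cases}\tag{A2}$$

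**Entry 22.** Give $Z,S,S'$ the Feynman parameters $1-x-z,\,x,\,z$. The determinant of the combined quadratic form is $1-x^2-z^2$. Using Eq. (A2) and integrating by parts,

$$w_{22}=\frac{3\pi}2\iint_{x+z<1}\frac{x^2z^2\,dx\,dz}{(1-x^2-z^2)^{3/2}}=\frac\pi2\int_0^\infty\frac{s^2ds}{(1+s^2)(1+2s^2)^3}=\frac{\pi^2}4\Big(1-\frac{11\sqrt2}{16}\Big).$$

**Entry 12.** Write $1/(p^2\lambda^2)=1/p^2-1/\lambda^2$. Give $Z,S,S'$ the parameters $1-x-y,\,x,\,y$, and give the extra denominator the parameter $U-1\in(0,\infty)$. Then

$$w_{12}=\frac\pi2\iint_{x+y<1}y^2\,dx\,dy\int_1^\infty\frac{(1-U^{-3/2})\,dU}{[U(1-x^2)-y^2]^{3/2}}.$$

Putting $U=y^2/z^2$ and integrating over $z<y<h$, we get

$$w_{12}=\pi\iint_{x+z<1}\frac{h^2/2-3z^2/2+z^3/h}{(1-x^2-z^2)^{3/2}}\,dx\,dz .$$

By Eq. (A2), the three terms of the double integral are

$$\pi-\frac{5\pi}{4\sqrt2},\qquad-\frac{3\pi}4+\frac{3\pi}{4\sqrt2},\qquad\frac{5\pi}{2\sqrt2}-\pi-2.$$

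Their sum is $\sqrt2\,\pi-3\pi/4-2$.

**Entry 11.** Let $B^2=1+p^2+p'^2$ and $r=B\tan(\vartheta/2)$. The angular integrations give

$$w_{11}=\iint d\theta\,d\theta'\,\frac4{\pi Bpp'}\int_0^\pi{\rm artanh}\Big(\frac pB\sin\vartheta\Big)\,{\rm artanh}\Big(\frac{p'}B\sin\vartheta\Big)\,d\vartheta .$$

We insert the Fourier series

$${\rm artanh}\frac{2t\sin\vartheta}{1+t^2}=2\sum_{j\ \rm odd}(-1)^{(j-1)/2}\,\frac{t^j}j\sin j\vartheta .$$

The result is

$$w_{11}=\iint d\theta\,d\theta'\,\bar w\sum_{j\ \rm odd}\frac{\tau^{j-1}}{j^2},\qquad\bar w=\frac8{B(B+\lambda)(B+\lambda')},\quad\tau=\frac{pp'}{(B+\lambda)(B+\lambda')}.$$

Since $B\ge\lambda,\lambda'$, we have $\tau^2\le\sigma\sigma'/16$ and $\bar w\le2(cc')^{3/2}$. The terms $j\ge3$ therefore contribute at most

$$\frac2{135}\Big(\int c^{3/2}\sigma\,d\theta\Big)^2\le\frac2{135}\cdot\frac13\cdot\frac\pi{16}<0.00097 .$$

For $j=1$, set $\beta=\sqrt{1-\sigma\sigma'}$. Then $\bar w=8cc'(\beta-c-c'+cc'/\beta)/(\sigma\sigma')$. Expanding in $\sigma\sigma'$, with $\gamma_l=4^{-l}\binom{2l}l$, gives

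$$\iint\bar w\,d\theta\,d\theta'=8\Big[\Big(\frac\pi2-1\Big)^2+\sum_{l\ge1}t_l\Big],\qquad t_l=\frac{\gamma_l}{(2l-1)^2}\Big(\frac{\pi^2\gamma_l^2}4-\frac1{2l-1}\Big).$$

The first six terms are

$$-0.1915749,\quad0.0005685,\quad0.0005120,\quad0.0002323,\quad0.0001164,\quad0.0000646.$$

The Wallis inequality $\gamma_l^2<1/(\pi l)$ gives $t_l<\frac{\pi-2}{16\sqrt\pi}(l-\frac12)^{-7/2}$. By convexity,

$$\sum_{l\ge7}t_l<\frac{\pi-2}{16\sqrt\pi}\int_6^\infty x^{-7/2}dx<0.000183.$$

Thus $w_{11}<8(0.135912)+0.00097<1.0883$.

### 3. Constants in the lower bound

**The constant $\alpha_\infty$.** We have $q^2+n^2=1+(3k^2+3k'^2+2{\bf k}\cdot{\bf k}')/4$. Give this denominator the Feynman parameter $t$. Give the two squared denominators in $v^2$ the parameters $(h\pm z)/2$, where now $h=1-t$. With $y=\sqrt{3t-t^2}$,

$$\alpha_\infty=\frac4\pi\int_0^1dt\int_0^h\frac{(h^2-z^2)\,dz}{(1+t-z^2)^{3/2}}=\frac4\pi\int_0^1\Big[\arctan\frac hy-\frac{hy}{1+t}\Big]dt .$$

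Integration by parts turns this into

$$\alpha_\infty=\frac2\pi\int_0^1\Big(-2t^2+11t-14+\frac{14}{1+t}\Big)\frac{dt}y .$$

The substitution $t=3\sin^2\varphi$ gives Eq. (17).

**The second term of $\alpha_+$.** We use $2(q^2+n^2)-(1+k^2)-(1+k'^2)=2p^2$. Partial fractions and Eq. (A1) give

$$J=\frac1{4\pi p^3}\Big[\arctan\frac p{1+\lambda}-\arctan\frac p{1+n}\Big]=\frac1{4\pi p^3}\arctan\frac{p^3}{(1+\lambda)(n+\lambda)^2}\le\frac1{16\pi n\lambda(1+\lambda)} .$$

The second term of $\alpha_+$ is therefore at most

$$\frac8{\pi R}\int_0^\infty\frac{\omega\,dp}{R+2/(1+n)},\qquad\omega=\frac1{n^2\lambda^2(1+\lambda)^2}.$$

In the variable $\theta$,

$$\omega\,dp=\Big[-1+\frac1{(1+c)^2}-\frac6{1+c}+\frac{12-8c}{2-c^2}\Big]d\theta .$$

We obtain

$$\int\omega\,dp=3\sqrt2\,\pi-\frac{5\pi}2-\frac{16}3<0.36\cdot\frac\pi8,\qquad\int\omega n^2dp=\frac\pi2-\frac43 .$$

The mean of $n^2$ with weight $\omega$ is below $1.681$, so the mean of $n$ is below $1.297$. The function $n\mapsto[R+2/(1+n)]^{-1}$ is increasing and concave, and $2/2.297>0.87$. Jensen's inequality now gives the bound $0.36/[R(R+0.87)]$.
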